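\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Gn}{\mathrm{G}^{\mathrm{nil}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\modules}{mod}
\DeclareMathOperator{\nil}{nil}

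\title[DT invariants for non-generic quadratic differentials]{Donaldson--Thomas invariants for\\ non-generic quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kidwai and Williams expressed the refined Donaldson--Thomas invariants of a generic infinite GMN differential as a count of saddle connections and ring domains. We remove the genericity hypothesis and lift the computation to equivariant motives. For every such differential and every phase, the motivic generating series is an explicit state sum on the graph of saddle connections, multiplied by one linear factor for each ring domain. The counting formula can fail for non-generic differentials. We show that it holds whenever the invariants are defined, provided that certain chains of saddle connections are counted too. We also prove that the underlying vanishing cycle cohomology is pure, and we extend the refined formulas to differentials of finite area.
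\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following ideas of Gaiotto, Moore, and Neitzke \cite{gmn}, Bridgeland and Smith \cite{bs} realised quadratic differentials with simple zeros as stability conditions on 3-Calabi--Yau categories. The theory of Kontsevich and Soibelman \cite{ks} then assigns a Donaldson--Thomas (DT) generating series to each phase $\vartheta$. If the Euler form vanishes on the semistable objects of phase $\vartheta$, this series is a product of quantum dilogarithms, whose exponents are the DT invariants. Otherwise the series itself is the invariant.

These series have been computed for generic differentials, for which all saddle connections of a given phase have proportional classes. Haiden \cite{haiden} found the refined invariants in the case of finite area. Kidwai and Williams \cite{kw} found them in the case of infinite area, using the category of Christ, Haiden, and Qiu \cite{chq}, and so confirmed the values proposed by Iwaki and Kidwai \cite{ik}. Both proofs go through a short list of possible configurations of trajectories. The more recent proof of the wall-crossing formula by Horn and M\"oller \cite{hm} also defines its automorphisms under a rank one hypothesis.

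There is no such list for non-generic differentials: Strebel differentials already realise every trivalent ribbon graph as a union of parallel saddle connections. In the physics literature, Longhi \cite{longhi} has argued that a critical graph of this kind determines the generating series, through a system of equations coming from spectral networks. In this paper we compute the series in closed form, for all differentials and all phases.

\textbf{Results.}
We work with equivariant motives. Write $q$ for the class of the affine line and put $\xi=q^{-1/2}(1-[\mu_3])$. Refined formulas are obtained from motivic ones by setting $\xi=2$. Let $(x)_n=\prod_{i=0}^{n-1}(1-q^ix)$, let $\qb{n}{r}$ be the $q$-binomial coefficient, and define
\begin{gather}
w(a,b,c)=q^{(ac+bc-ab)/2}\sum_{r\geqslant0}\qb{a}{r}\qb{b}{r}[\GL_r]\,q^{-rc},\label{eq:zero}\\
w(0)=1,\qquad w(1)=\xi,\qquad w(n+1)=\xi\,w(n)+(q^n-1)\,w(n-1).\label{eq:pole}
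\end{gather}
Let $E_\vartheta$ be the set of saddle connections of phase $\vartheta$, and let $d\in\N^{E_\vartheta}$. Three connections of phase $\vartheta$ leave each zero, and one leaves each simple pole. Label such a connection by $d_\gamma$ if it is a saddle connection $\gamma$, and by $0$ otherwise. For a zero $v$ with labels $a,b,c$, put $w_v(d)=w(a,b,c)$, which we will see is symmetric. For a simple pole $v$ with label $n$, put $w_v(d)=w(n)$.

\begin{theorem}[Section~\ref{sect:series}]\label{thm:main}
Let $\varphi$ be any saddle-free infinite GMN differential. For every phase $\vartheta$, the motivic DT generating series of the stability condition $\sigma_\varphi$ is
\begin{equation}\label{eq:main}
\G_\vartheta(\varphi)=\prod_R\bigl(1-t^{\bm\gamma_R}\bigr)\sum_{d\in\N^{E_\vartheta}}\ \prod_{\gamma\in E_\vartheta}\frac{(-q^{1/2})^{d_\gamma}}{(q)_{d_\gamma}}\ \prod_v w_v(d)\ t^{\sum_\gamma d_\gamma\bm\gamma}.
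\end{equation}
Here $R$ runs over all ring domains of phase $\vartheta$, degenerate or not, $\bm\gamma_R$ is the class of $R$, and $v$ runs over the zeros and simple poles.
\end{theorem}

The word `saddle-free' only fixes the heart in which objects are counted. All but countably many rotations of an infinite GMN differential are saddle-free, and rotation merely relabels the phases in \eqref{eq:main}. No polar type is excluded.

We next extract the DT invariants. A \emph{saddle trail} is a connected union of saddle connections of one phase which has exactly two vertices of odd valency. Its class is the sum of the classes of its edges. It has type~I, II, or~III according to whether none, one, or both of these two vertices are simple poles. Let $T_{\mathrm I}(\bm\gamma)$, $T_{\mathrm{II}}(\bm\gamma)$, and $T_{\mathrm{III}}(\bm\gamma)$ count the saddle trails of class $\bm\gamma$. Let $N_{\mathrm{DRD}}(\bm\gamma)$ and $N_{\mathrm{NRD}}(\bm\gamma)$ count the degenerate and non-degenerate ring domains of this class.

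\begin{theorem}[Section~\ref{sect:inv}]\label{thm:inv}
Let $\varphi$ be any saddle-free infinite GMN differential. Suppose that the DT invariants of phase $\vartheta$ are defined, that is, that the Euler form vanishes on the semistable objects of this phase. Then each class $\bm\gamma$ of phase $\vartheta$ has refined DT invariant
\[
\Omega(\bm\gamma)=T_{\mathrm I}(\bm\gamma)+2T_{\mathrm{II}}(\bm\gamma)+4T_{\mathrm{III}}(\bm\gamma)+q^{-1/2}N_{\mathrm{DRD}}(\bm\gamma)+(q^{1/2}+q^{-1/2})N_{\mathrm{NRD}}(\bm\gamma).
\]
The motivic series has the corresponding factorisation \eqref{eq:product}.
\end{theorem}

The configurations which occur are listed in Table~\ref{table}. For generic $\varphi$, every saddle trail is a single saddle connection by \cite[Proposition~6.1]{kw}, and we recover \cite[Theorem~1.1]{kw}. The longer trails cannot be omitted in general; see Remark~\ref{rmk:example}.

\begin{table}[ht]
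\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Configuration & Saddle trails & Boundaries of ring domains\\\hline
Non-closed saddle $\gamma$ & $\gamma$ & $2\gamma$ if both ends are poles\\\hline
$\gamma$ with a loop $\lambda$ at one end & $\gamma,\ \gamma+\lambda$ & $\lambda$; also $2\gamma+\lambda$ if $\gamma$ meets a pole\\\hline
$\gamma$ with loops $\lambda_1,\lambda_2$ at its ends & $\gamma,\ \gamma+\lambda_i,\ \gamma+\lambda_1+\lambda_2$ & $\lambda_1,\ \lambda_2,\ 2\gamma+\lambda_1+\lambda_2$\\\hline
Loop $\lambda$ & none & $\lambda$\\\hline
Bigon & $\gamma_1,\ \gamma_2$ & $\gamma_1+\gamma_2$\\\hline
Planar theta graph & $\gamma_i,\ \gamma_1+\gamma_2+\gamma_3$ & $\gamma_i+\gamma_j$ for $i<j$\\\hline
\end{tabular}
\medskip
\caption{Connected configurations on which the Euler form vanishes.}\label{table}
\end{table}

The series \eqref{eq:main} is an alternating sum of cohomology groups. Our third result says that no cancellation takes place in this sum.

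\begin{theorem}[Section~\ref{sect:purity}]\label{thm:purity}
For every saddle-free infinite GMN differential and every class, the compactly supported vanishing cycle cohomology of the stack of semistable objects is pure. Its Poincar\'e series is therefore given by \eqref{eq:main} with $\xi=2$, expanded in $q^{-1/2}$.
\end{theorem}

Finally, we remove the need for a pole of order at least two. This step uses Haiden's refined computation as an input, so we obtain only the refined statement.

\begin{theorem}[Section~\ref{sect:finite}]\label{thm:finite}
Let $\varphi$ be any quadratic differential whose critical points are simple zeros and simple poles, with at least one critical point. The refined forms of Theorems~\ref{thm:main} and~\ref{thm:inv} hold for the associated stability condition on the category of \cite{haiden}.
\end{theorem}

The proof of Theorem~\ref{thm:main} has two steps. We first identify the category of semistable objects of any phase (Theorem~\ref{thm:cat}). It is the product of the nilpotent modules over a Jacobian algebra built from the saddle connections with one copy of $\modules\C[z^{\pm1}]$ for each non-degenerate ring domain. That stable objects should be geodesics goes back to \cite{bs,hkk}, and the use of strings and bands to split DT series is taken from \cite[Sections~8 and~9]{kw}. We then show that the motivic weight of a module depends only on data preserved by this equivalence (Lemma~\ref{lem:weight}). As a result, we never have to compare $A_\infty$-structures or orientation data.

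\textbf{Organisation.}
Section~\ref{sect:qd} encodes differentials by graphs, and Section~\ref{sect:dt} recalls the DT theory we need. We describe the semistable objects in Section~\ref{sect:ss}, compute their generating series in Section~\ref{sect:series}, and factorise it in Section~\ref{sect:inv}. Sections~\ref{sect:purity} and~\ref{sect:finite}, which are independent of each other, treat purity and finite area.

\section{Quadratic differentials and prong graphs}\label{sect:qd}

In this section, we set up one combinatorial language for both the triangulation of a differential and its saddle connections of a given phase. All modules are finite-dimensional over $\C$.

\subsection{Prong graphs and their Jacobian algebras}

\begin{definition}
A \emph{prong graph} $K=(P,\rho,E)$ consists of a finite set $P$ of \emph{prongs}, a permutation $\rho$ of $P$ with $\rho^3=1$, and a set $E$ of disjoint two-element subsets of $P$, called \emph{edges}. The \emph{vertices} are the orbits of $\rho$. They are \emph{zeros} if they have three elements and \emph{poles} if they have one. A prong $h$ is \emph{occupied} if it lies in an edge, which we then write as $e(h)=\{h,\bar h\}$.
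\end{definition}

The quiver $Q(K)$ has vertex set $E$, with an arrow $a_h\colon e(h)\to e(\rho h)$ whenever $h$ and $\rho h$ are occupied. The potential $W(K)$ has one term $a_ha_{\rho h}a_{\rho^2h}$ for each vertex of $K$ all of whose prongs are occupied. At a pole this term is $a_h^3$. We write $J(K)$ for the uncompleted Jacobian algebra, and $\nil J(K)\subseteq\modules J(K)$ for the category of nilpotent modules, which are the modules over the completion.

For any family $(x_e)_{e\in E}$, we put $x_h=x_{e(h)}$ if $h$ is occupied and $x_h=0$ otherwise. A $J(K)$-module $M$ then consists of vector spaces $M_e$ and maps $a_h\colon M_h\to M_{\rho h}$ with $a_{\rho h}\circ a_h=0$. It thus gives a periodic complex at each vertex of $K$. Its \emph{homology vector} $s(M)\in\N^P$ is given by
\[
s_h(M)=\dim\bigl(\ker a_h/\operatorname{im}a_{\rho^{-1}h}\bigr).
\]

\subsection{Strings and bands}

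A \emph{walk} is a sequence $(h_1,\epsilon_1,h_2,\dots,\epsilon_{n-1},h_n)$ of occupied prongs and signs with $\bar h_{k+1}=\rho^{\epsilon_k}h_k$. We think of it as running along its $k$-th edge towards $h_k$. \emph{Closed walks} are defined in the same way, with $k\in\Z/n$. Reversing a walk replaces $h_k$ by $\bar h_k$ and changes all signs. No closed walk is a rotation of its reverse, since this would force $h_k=\bar h_k$ or $\epsilon_k=-\epsilon_k$ for some $k$.

A \emph{band} is a closed walk which is not a proper power, taken up to rotation and reversal. It is \emph{mixed} if both signs occur, and otherwise it is a \emph{face}. Faces are thus the cycles of the partially defined map $h\mapsto\overline{\rho h}$. We use the same letter for a band and for the vector in $\N^E$ which counts its edges.

The \emph{string module} of a walk has basis vectors $m_k\in M_{h_k}$. If $\epsilon_k=1$ then $a_{h_k}$ sends $m_k$ to $m_{k+1}$, if $\epsilon_k=-1$ then $a_{\bar h_{k+1}}$ sends $m_{k+1}$ to $m_k$, and all other matrix entries vanish. For a closed walk, we replace the $m_k$ by vector spaces and these entries by isomorphisms, whose monodromy is a $\C[z^{\pm1}]$-module. A non-zero module obtained in this way is nilpotent exactly when both signs occur. The algebra $J(K)$ is locally gentle, and so every indecomposable module is a string module or arises from a band \cite{br}, \cite[Theorem~1.2]{cb}.

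\subsection{Lines}

Fix a \emph{weight} $\eta\in\mathbb R^E$. For each occupied prong $h$ and each $y\in\mathbb R$, take a \emph{segment} over $e(h)$ with the two \emph{ends} $(h,y)$ and $(\bar h,\eta_h-y)$, so that each such pair is an end of exactly one segment. For $y>0$, glue $(h,y)$ to $(\rho h,-y)$ if $\rho h$ is occupied. The components of the resulting $1$-manifold are called \emph{lines}. An oriented line passes through ends $(h_k,y_k)$, the last of each segment, and these determine a walk with
\begin{equation}\label{eq:heights}
y_k=y_{k-1}+\eta_{h_k},\qquad \epsilon_k=\operatorname{sign}y_k.
\end{equation}
We call the $y_k$ \emph{heights}. A line is \emph{closed} if it is a circle. It is a \emph{saddle line} if it is a compact interval with boundary points $(h,0)$ and $(h',0)$.

\begin{definition}
The prong graph $K_\eta=(P,\rho,E_\eta)$ has an edge $\{h,h'\}$ for each saddle line. The map $\iota\colon\Z^{E_\eta}\to\Z^E$ counts the segments of a saddle line. We write $B_\eta$ for the set of walks of closed lines, up to rotation and reversal.
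\end{definition}

\begin{lemma}\label{lem:faces}
The set $B_\eta$ is a finite set of bands, whose unmixed members are the faces $F$ of $K$ with $\eta(F)=0$. Each face $F$ of $K_\eta$ determines a band $b\in B_\eta$, with $\iota F=b$ in $\Z^E$. A mixed band arises from exactly two faces, and an unmixed band from exactly one.
\end{lemma}

\begin{proof}
If the walk of a closed line has period $m$, then $\eta$ sums to zero over $m$ steps, so the line closes up after $m$ steps. Hence the walk is a band. A face with $\eta(F)=0$ admits heights of constant sign, which gives the claim on unmixed bands.

The heights on a band $b\in B_\eta$ are determined up to a constant, which ranges over an open interval. Orient $b$ so that the sign $+1$ occurs, and lower the heights to the end of this interval. Some heights are now zero, and all of these have $\epsilon_k=1$. Cutting at them gives saddle lines which form a face of $K_\eta$. This face is traversed once, since the pairs $(h_k,y_k)$ are distinct. Conversely, concatenating the saddle lines of a face and raising the heights slightly gives an oriented closed line. These constructions are mutually inverse. A mixed band has two orientations containing the sign $+1$, and an unmixed band has one.
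\end{proof}

\subsection{The prong graphs of a differential}\label{sect:dictionary}

We use the terminology of \cite[Section~2]{kw}. A quadratic differential on a compact connected Riemann surface is \emph{infinite GMN} if its zeros are simple, it has a pole of order at least two, and it has a \emph{finite critical point}, meaning a zero or simple pole. A \emph{connection of phase $\vartheta$} is a maximal straight arc at angle $\pi\vartheta$ to the horizontal. The class of a saddle connection or closed connection is the hat-homology class of its preimage on the spectral cover.

Any differential $\varphi$ with simple zeros gives a prong graph $K_\vartheta(\varphi)$. Its prongs are the germs of connections of phase $\vartheta$ at finite critical points, $\rho$ is anti-clockwise rotation through the flat angle $\pi$, and its edges are the saddle connections.

Now let $\varphi$ be infinite GMN and \emph{saddle-free}, so that it has no horizontal saddle connection. The surface then decomposes into horizontal strips and half-planes, with one finite critical point on each boundary line \cite[Section~3]{bs}. This gives a second prong graph $K(\varphi)$, whose prongs are the sectors of angle $\pi$ at these points and whose edges are the strips. Its quiver with potential is the one attached to the triangulation of $\varphi$ in \cite[Section~3.1.3]{kw}. The stability condition $\sigma_\varphi$ has heart $\nil J(K(\varphi))$ and central charge $Z(e)=2z_e$. Here $z_e$ is the vector, with $\im z_e>0$, of the standard saddle connection across the strip $e$.

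For $0<\vartheta<1$, put
\begin{equation}\label{eq:eta}
\eta_e=\im(e^{-i\pi\vartheta}z_e).
\end{equation}
A non-zero module $M$ is semistable of phase $\vartheta$ if and only if it is \emph{$\eta$-semistable}, meaning that $\eta(M)=0$ and $\eta(L)\leqslant0$ for all submodules $L$. In phase $1$ there are neither semistable objects nor finite-length connections.

\begin{lemma}\label{lem:dictionary}
For $K=K(\varphi)$ and the weight \eqref{eq:eta}, we have $K_\eta=K_\vartheta(\varphi)$. The set $B_\eta$ is the set of ring domains of phase $\vartheta$, and the mixed bands are the non-degenerate ones. These identifications respect classes.
\end{lemma}

\begin{proof}
Each sector contains one germ of phase $\vartheta$, which identifies the prongs. Draw the strip $e$ as $0\leqslant\im z\leqslant\im z_e$, with $\bar h$ at $0$ and $h$ at $z_e$. To the arc of phase $\vartheta$ which crosses the strip through $z$, assign the segment with end $(h,y)$, where $y=\im(e^{-i\pi\vartheta}(z_e-z))$. If $y=0$, the arc hits the vertex of $h$. Otherwise it passes this vertex at distance $|y|$, anti-clockwise if $y>0$ and clockwise if $y<0$. It then enters the region containing $\rho h$ or $\rho^{-1}h$ respectively, where its coordinate is $-y$. A connection which enters a half-plane never returns. Hence saddle connections are saddle lines, and closed connections are closed lines.

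Adding a constant to the heights translates a closed connection across its ring domain. The domain has finite width exactly when both signs occur. Finally, sliding the endpoints of each crossing horizontally to the critical points deforms a connection into a chain of standard saddle connections. This homotopy lifts to the spectral cover, where all of the lifts are oriented upwards. So the class is the number of crossings of each strip.
\end{proof}

\section{Donaldson--Thomas theory}\label{sect:dt}

In this section, we fix our conventions for generating series, which agree with those of \cite[Section~4]{kw}.

\subsection{Motivic vanishing cycles}

Our coefficients lie in the Grothendieck ring of $\hat\mu$-equivariant complex varieties, with the convolution product, after adjoining $q^{1/2}$ and inverting the classes $[\GL_n]=(-1)^nq^{n(n-1)/2}(q)_n$. The twisted weight polynomial $\omega$ is a ring homomorphism on this ring, with $\omega(q^{1/2})=q^{1/2}$ and $\omega(\xi)=2$.

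For a function $f$ on a smooth variety $U$, let $\phi_f$ be the class of $f^{-1}(0)$ minus the motivic nearby cycle, as a motive over $f^{-1}(0)$. By convention, $\phi_0=[U]$. We use the following facts, for which see \cite{dl}, \cite[Section~2]{bjm}, and \cite[Section~5]{dm_loop}.
\begin{enumerate}[label=(V\arabic*)]
\item The class $\phi_f$ is supported on the critical locus and commutes with smooth pull-back.\label{v1}
\item The class $\phi_{f\boxplus g}$ restricts on $f^{-1}(0)\times g^{-1}(0)$ to the external product of $\phi_f$ and $\phi_g$.\label{v2}
\item Let $\C^*$ act on a vector space $U$ with weights $0$ and $1$, and let $f$ have weight $m>0$. Then $\int_U\phi_f=[f^{-1}(0)]-[f^{-1}(1)]$, with $\mu_m$ acting on the second term \cite[Theorem~5.9]{dm_loop}.\label{v3}
\end{enumerate}
In particular, the vanishing cycle of $x_1y_1+\dots+x_ky_k$ is $q^k$, placed at the origin.

\subsection{Generating series}

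Let $U_d$ be the space of representations of $Q(K)$ of dimension vector $d$, acted on by $\GL_d=\prod_e\GL_{d_e}$. The critical scheme of $f=\tr W(K)$ is the scheme of $J(K)$-modules. A class of modules which defines locally closed subsets $S_d\subseteq U_d$ has the generating series
\begin{equation}\label{eq:series}
\sum_d\frac{q^{(\dim\GL_d-\dim U_d)/2}}{[\GL_d]}\biggl(\int_{S_d}\phi_f\biggr)t^d.
\end{equation}
We write $\G(K)$ and $\Gn(K)$ for the series of all modules and of nilpotent modules, and add a subscript $\eta$ to restrict to $\eta$-semistable modules. The series in Theorem~\ref{thm:main} is $\G_\vartheta(\varphi)=\Gn_\eta(K(\varphi))$, for the weight \eqref{eq:eta}. Formula \eqref{eq:series} is the integration map of \cite{bbs}. On nilpotent modules, it lifts the integration map of \cite{ks} with the canonical orientation data \cite[Section~4.3.4]{kw}. Thus $\omega(\G_\vartheta(\varphi))$ is the series studied in \cite{kw}.

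Series are multiplied by the rule $t^dt^{d'}=q^{\langle d,d'\rangle/2}t^{d+d'}$, where $\langle d,d'\rangle=\sum_h(d'_hd_{\rho h}-d_hd'_{\rho h})$ is the Euler form. By \cite[Theorem~7.6]{js}, any two $J(K)$-modules satisfy
\begin{equation}\label{eq:euler}
\langle M,N\rangle=\hom(M,N)-\ext^1(M,N)+\ext^1(N,M)-\hom(N,M).
\end{equation}
For any $z_e$ in the upper half-plane, with weights $\eta(\vartheta)$ given by \eqref{eq:eta}, the wall-crossing formula \cite{ks} reads
\begin{equation}\label{eq:wcf}
\Gn(K)=\prod_{\vartheta\text{ decreasing}}\Gn_{\eta(\vartheta)}(K).
\end{equation}

Define the power series $(x)_\infty$ by $1/(x)_\infty=\sum_nx^n/(q)_n$, so that $(x)_\infty=(1-x)(qx)_\infty$. The quantum dilogarithm is $\E(t)=1/(-q^{1/2}t)_\infty$. If the Euler form vanishes on the semistable objects of phase $\vartheta$, then the \emph{refined DT invariants} $\Omega(d)=\sum_k\Omega_k(d)q^{k/2}$ are defined by
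\begin{equation}\label{eq:omega}
\omega(\G_\vartheta(\varphi))=\prod_{d,k}\E\bigl((-q^{1/2})^kt^d\bigr)^{(-1)^k\Omega_k(d)}.
\end{equation}

\section{Semistable objects for arbitrary configurations}\label{sect:ss}

In this section, we determine the semistable modules for any prong graph $K$ and any weight $\eta$. Put
\[
\mathcal N=\nil J(K_\eta)\times\prod_{b\in B_\eta}\modules\C[z^{\pm1}],
\]
and write its objects as $N=(N^0,(N^b)_b)$.

\begin{theorem}\label{thm:cat}
There is an exact fully faithful functor $\Psi\colon\mathcal N\to\modules J(K)$ whose essential image is the category of $\eta$-semistable modules. The module $\Psi N$ has dimension vector $\iota(\underline{\dim}\,N^0)+\sum_b(\dim N^b)b$ and homology vector $s(N^0)$. It is nilpotent if and only if $N^b=0$ for all unmixed $b$.
\end{theorem}

\begin{construction}\label{const}
For each $b\in B_\eta$, choose one oriented closed line $\ell_b$ with band $b$. Regard $N^b$ as a local system on $\ell_b$, and $N^0_\gamma$ as a constant local system on the saddle line $\gamma$. Give all other lines the zero local system. Let $N(h,y)$ be the space of sections over the segment with end $(h,y)$, or zero if $h$ is unoccupied. Thus $N(h,y)=N(\bar h,\eta_h-y)$ and $N(h,0)=N^0_h$. We set
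\[
(\Psi N)_h=\bigoplus_{y\in\mathbb R}N(h,y),\qquad a_h=\bigoplus_yA_{h,y},\qquad A_{h,y}\colon N(h,y)\to N(\rho h,-y).
\]
For $y>0$, the map $A_{h,y}$ is parallel transport, which is an isomorphism. For $y=0$, it is the map $a_h$ of $N^0$. For $y<0$, it is zero.
\end{construction}

The complex of $\Psi N$ at a vertex is the direct sum of the complex of $N^0$ and an acyclic complex. Hence $\Psi N$ is a $J(K)$-module with homology vector $s(N^0)$. The functor is clearly exact. We prove its other properties in three lemmas. The first follows a matrix entry along two strings, as in the descriptions of homomorphisms in \cite{cb_maps,krause}.

\begin{lemma}\label{lem:ff}
The functor $\Psi$ is fully faithful.
\end{lemma}

\begin{proof}
Let $g\colon\Psi N\to\Psi N'$ be a homomorphism, with components $g_h(y,y')\colon N(h,y)\to N'(h,y')$. These satisfy
\begin{equation}\label{eq:hom}
g_h(y,y')=g_{\bar h}(\eta_h-y,\eta_h-y'),\qquad A'_{h,y'}\,g_h(y,y')=g_{\rho h}(-y,-y')\,A_{h,y}.
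\end{equation}
The equations with $y=y'$ say precisely that the diagonal components form a morphism in $\mathcal N$. So we must show that the other components vanish. Call $(h,y,y')$ \emph{bad} if $y<y'$ and $g_h(y,y')\neq0$. By the first equation, it suffices to rule out bad triples.

Let $(h,y,y')$ be bad. If $y'>0$, then
\[
g_h(y,y')=(A'_{h,y'})^{-1}\,g_{\rho h}(-y,-y')\,A_{h,y},
\]
which forces $y\geqslant0$. If $y'\leqslant0$, then $y<0$ and
\[
g_h(y,y')=A'_{\rho^{-1}h,-y'}\,g_{\rho^{-1}h}(-y,-y')\,(A_{\rho^{-1}h,-y})^{-1}.
\]
Put $k=\overline{\rho h}$ in the first case and $k=\overline{\rho^{-1}h}$ in the second. The middle factor is then $g_k(y+\eta_k,y'+\eta_k)$, so that $(k,y+\eta_k,y'+\eta_k)$ is again bad. There are finitely many bad triples, so iterating leads to a cycle. At any triple on the cycle, the component $g_0\neq0$ satisfies $g_0=C'g_0C$, where $C'$ and $C$ are the products of the left and right factors above.

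If $y=0$ somewhere on the cycle, we start there. Then $C$ is the action on $N^0$ of an oriented cycle of positive length in $Q(K_\eta)$. This is nilpotent, so $g_0=(C')^ng_0C^n=0$ for large $n$, a contradiction. If $y'=0$ somewhere, the same argument applies to $C'$.

Otherwise $y$ and $y'$ are non-zero and of equal sign throughout. The cycle then traces out two closed lines with the same walk. Both carry non-zero local systems, so both are the chosen line $\ell_b$ for this walk. A band is neither a proper power nor a rotation of its reverse, so an oriented segment of $\ell_b$ is determined by the infinite walk starting from it. Hence $y=y'$, which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:surj}
Every $\eta$-semistable module lies in the essential image of $\Psi$.
\end{lemma}

\begin{proof}
We may assume that the module $M$ is indecomposable. Suppose first that it is a string module, and put $y_k=\sum_{i\leqslant k}\eta_{h_i}$, so that $y_0=y_n=0$. If $\epsilon_k=1$, then $m_{k+1},\dots,m_n$ span a submodule. If $\epsilon_k=-1$, then $m_1,\dots,m_k$ do. Semistability therefore gives $\epsilon_ky_k\geqslant0$. By \eqref{eq:heights}, cutting the walk where $y_k=0$ divides it into saddle lines. Together with the signs at the cuts, these form a walk in $K_\eta$, and $\Psi$ sends its string module to $M$.

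Now suppose that $M$ comes from a band. Since $\eta(M)=0$, we can solve $y_k=y_{k-1}+\eta_{h_k}$ on $\Z/n$, uniquely up to a constant. If $\epsilon_k=1$ and $\epsilon_l=-1$, then the positions $k+1,\dots,l$ span a submodule, and so $y_l\leqslant y_k$. Hence
\[
y_-:=\sup_{\epsilon_l=-1}y_l\ \leqslant\ \inf_{\epsilon_k=1}y_k=:y_+.
\]
If $y_-<y_+$, choose the constant so that $y_-<0<y_+$. The band is then the walk of a closed line, and $M$ comes from the corresponding factor $\modules\C[z^{\pm1}]$. If $y_-=y_+$, choose the constant so that both vanish. Cutting where $y_k=0$ now gives a closed walk in $K_\eta$ in which both signs occur. Its module with the monodromy of $M$ is nilpotent, and $\Psi$ sends it to $M$.
\end{proof}

The last lemma rests on the observation that the heights solve King's moment map equation \cite{king}.

\begin{lemma}\label{lem:ss}
Every module $\Psi N$ is $\eta$-semistable.
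\end{lemma}

\begin{proof}
By exactness, we may assume that $N$ is simple. Then $M=\Psi N$ is given by a local system of rank one on a single line. We claim that $M$ has a presentation as in Construction~\ref{const}, with one basis vector for each segment, in which every transport $A_{h,y}$ along the line is a scalar of modulus $\sqrt y$.

For a saddle line, we rescale the basis. For a closed line with heights $y_k$, we may first pass to any parallel line with heights $y_k+c$, which does not change the module. Rescaling is then possible provided that the modulus of the monodromy is $\prod_k|y_k+c|^{\epsilon_k/2}$. This product tends to $0$ at the lower end of the interval of admissible $c$, and to $\infty$ at the upper end, whether or not these ends are finite. So a suitable $c$ exists.

Declare this basis orthonormal. The operator $D_h=a_h^*a_h-a_{\rho^{-1}h}a_{\rho^{-1}h}^*$ acts on $N(h,y)$ as multiplication by $y$. Hence $D_h+D_{\bar h}=\eta_h$. If $p_e$ are the orthogonal projections onto a submodule $L$, then
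\[
\eta(L)=\sum_h\tr(p_hD_h)=\sum_h\bigl(\|a_hp_h\|^2-\|p_{\rho h}a_h\|^2\bigr)
\]
in the Hilbert--Schmidt norm. This is at most zero, since $a_hp_h=p_{\rho h}a_hp_h$, and it vanishes for $L=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
By Lemmas~\ref{lem:ff}, \ref{lem:surj}, and~\ref{lem:ss}, only the statement on nilpotency remains. It can be checked on simple objects $N$, where it says that string modules and modules from mixed bands are nilpotent, whilst modules from faces are not.
\end{proof}

\begin{corollary}\label{cor:euler}
The functor $\Psi$ preserves $\hom$ and $\ext^1$. The map $\iota$ preserves the Euler form, and each $b\in B_\eta$ pairs to zero with every $\eta$-semistable module.
\end{corollary}

\begin{proof}
Semistable modules and nilpotent modules are both closed under extensions, which gives the first claim. The others follow from \eqref{eq:euler}, since $\hom=\ext^1$ in $\modules\C[z^{\pm1}]$.
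\end{proof}

For $\eta=0$ we have $K_\eta=K$, and $B_\eta$ is the set of faces of $K$. In particular, $t^F$ is central for each face $F$.

\section{Generating series for arbitrary configurations}\label{sect:series}

We now prove Theorem~\ref{thm:main}. We first transport the generating series along $\Psi$, and then evaluate it one vertex at a time.

\subsection{The motivic weight of a module}

For $s\in\N^P$, consider the space $\bigoplus_h\operatorname{Hom}(\C^{s_h},\C^{s_{\rho h}})$ with the function $\sum_v\tr(A_v^3)/|v|$. Here $A_v=\sum_{h\in v}a_h$ is an endomorphism of $\bigoplus_{h\in v}\C^{s_h}$. Let $c(s)$ be the fibre at the origin of the vanishing cycle of this function. Note that $c(s)$ does not depend on the set of edges. On $U_d$, the same expression defines the function $f=\tr W(K)$.

\begin{lemma}\label{lem:weight}
Let $S\subseteq U_d$ be a locally closed set of $J(K)$-modules with a common homology vector $s$. Then $\chi=\hom(M,M)-\ext^1(M,M)$ is constant for $M\in S$, and
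\[
q^{(\dim\GL_d-\dim U_d)/2}\int_S\phi_f=q^{\chi/2}\,c(s)\,[S].
\]
\end{lemma}

\begin{proof}
The group $\widehat G=\prod_{h\in P}\GL_{d_h}$, which has one factor for each prong, acts on $U_d$ and preserves $f$. The ranks $r_h$ of the maps $a_h$ satisfy $r_h+r_{\rho^{-1}h}=d_h-s_h$. Since the orbits of $\rho$ have odd length, these equations determine the ranks. Hence $S$ lies in a single $\widehat G$-orbit. The stabiliser of a point $M$ is the unit group of a finite-dimensional algebra, and so is special. The orbit map therefore has Zariski local sections. Applying \ref{v1} to the action and the projection $\widehat G\times U_d\to U_d$ gives $\int_S\phi_f=[S]\,\phi_f(M)$.

To compute the fibre $\phi_f(M)$, fix a vertex $v$ and write $A$ for the value of $A_v$ at $M$. Choose a splitting $\bigoplus_{h\in v}M_h=B\oplus H\oplus C$, graded by $\Z/|v|$, such that $A$ vanishes on $B\oplus H$ and maps $C$ isomorphically onto $B$. Let $\Sigma_v$ be the affine space of maps $A+x+p+u+z+r$, where
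\[
x\colon B\to B,\qquad p\colon B\to H,\qquad u\colon B\to C,\qquad z\colon H\to H,\qquad r\colon H\to C
\]
have degree one. Commutators of $A$ with degree zero maps $B\to B\oplus H\oplus C$ and $H\to C$ supply the four remaining blocks, modulo the block $x$. So the action map $\widehat G\times\prod_v\Sigma_v\to U_d$ is smooth at $(1,M)$. On $\Sigma_v$ we have
\[
\tr(A+x+p+u+z+r)^3=\tr z^3+\tr\bigl(x(x^2+3Au)\bigr)+3\tr(pAr).
\]
Replace the coordinate $u$ by $x^2+3Au$. The last two terms become a non-degenerate hyperbolic quadratic form in the variables other than $z$. By \ref{v1} and \ref{v2}, we obtain $\phi_f(M)=q^kc(s)$, where $2k$ is the rank of the Hessian of $f$ at $M$.

The kernel of the Hessian is the tangent space $T$ to the scheme of $J(K)$-modules, so $2k=\dim U_d-\dim T$. The standard exact sequence
\[
0\to\operatorname{End}(M)\to\mathfrak{gl}_d\to T\to\operatorname{Ext}^1(M,M)\to0
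\]
now gives $\dim\GL_d-\dim U_d+2k=\chi$.
\end{proof}

In the following, $\iota$ acts on series by $t^d\mapsto t^{\iota d}$.

\begin{proposition}\label{prop:transfer}
For every prong graph $K$ and weight $\eta$, we have
\[
\G_\eta(K)=\iota\Gn(K_\eta)\prod_{b\in B_\eta}(1-t^b)^{-1},\qquad
\Gn_\eta(K)=\iota\Gn(K_\eta)\prod_{b\in B_\eta\text{ mixed}}(1-t^b)^{-1}.
\]
\end{proposition}

\begin{proof}
Fix $d$ and $s$. The objects of $\mathcal N$ which map to modules with these dimension and homology vectors form a finite disjoint union of stacks
\[
(S^0/\GL_{d^0})\times\prod_b(\GL_{n_b}/\GL_{n_b}),\qquad \iota d^0+\sum_bn_bb=d.
\]
Here $S^0$ is the variety of nilpotent $J(K_\eta)$-modules with vectors $d^0$ and $s$, and $\GL_{n_b}$ acts on itself by conjugation. Construction~\ref{const} is algebraic in the matrices, and is equivariant for an embedding of the groups into $\GL_d$. It therefore defines a representable morphism to the stack of $\eta$-semistable modules with vectors $d$ and $s$. By Theorem~\ref{thm:cat}, this is an equivalence on groupoids of $\C$-points, so the two stacks have the same class \cite[Section~3]{hall}.

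By Corollary~\ref{cor:euler}, the modules $\Psi N$ and $N^0$ have the same value of $\chi$. They therefore have the same weight $q^{\chi/2}c(s)$ in Lemma~\ref{lem:weight}. Each stack $\GL_n/\GL_n$ has class $1$, and summing gives the first formula. No powers of $q$ arise from multiplying by $t^b$, again by Corollary~\ref{cor:euler}. For the second formula, take $n_b=0$ for unmixed $b$.
\end{proof}

The case $\eta=0$ of the first formula says that
\begin{equation}\label{eq:nil}
\Gn(K)=\G(K)\prod_{F\text{ a face of }K}(1-t^F).
\end{equation}

\subsection{The state sum}

For a prong graph, we define $w_v(d)$ by evaluating \eqref{eq:zero} or \eqref{eq:pole} at the numbers $d_h$ with $h\in v$.

\begin{proposition}\label{prop:sum}
The function $w(a,b,c)$ is symmetric, and every prong graph satisfies
\[
\G(K)=\sum_{d\in\N^E}\prod_e\frac{q^{d_e^2/2}}{[\GL_{d_e}]}\prod_vw_v(d)\,t^d.
\]
\end{proposition}

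\begin{proof}
We have $U_d=\prod_vU_v$, and $f$ is a sum of homogeneous functions $f_v$ on the factors. By \ref{v1} and \ref{v2}, it suffices to show that $q^{-\dim U_v/2}\int\phi_{f_v}=w_v(d)$.

At a zero, $f_v=\tr(zyx)$ for maps $\C^a\xrightarrow{x}\C^b\xrightarrow{y}\C^c\xrightarrow{z}\C^a$. Apply \ref{v3} to the action scaling $z$, as in the dimensional reduction of \cite{bbs}. The locus $yx\neq0$ contributes equally to both fibres. Stratifying the rest by the rank $r$ of $x$ gives
\[
\int\phi_{f_v}=q^{ac}\,[\{(x,y):yx=0\}]=q^{ac}\sum_r\qb ar\qb br[\GL_r]\,q^{(b-r)c}.
\]
This yields \eqref{eq:zero}. The integral is cyclically invariant and \eqref{eq:zero} is symmetric in $a$ and $b$, so $w$ is symmetric.

At a pole, let $I_n$ be the integral of the vanishing cycle of $\tr a^3$ over $\mathfrak{gl}_n$. We compute it from \ref{v3}, which gives $I_1=1-[\mu_3]$. For $a=\left(\begin{smallmatrix}x&u\\y&B\end{smallmatrix}\right)$ with $B\in\mathfrak{gl}_n$, we have
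\[
\tr a^3=x^3+3u(x+B)y+\tr B^3.
\]
Where $(x+B)y\neq0$, the fibres over $0$ and $1$ are affine bundles of the same rank over the same base. The base is a $\C^*$-torsor, so its $\mu_3$-action does not affect its class. This locus therefore contributes zero. The locus $y=0$ contributes $q^nI_1I_n$. The remaining locus, where $y\neq0$ and $By=-xy$, is locally trivial over the projective space of lines $\C y$. On it, $\tr a^3$ is the trace of the cube of the map induced by $B$ on $\C^n/\C y$. Apart from this map and $y$, there are $2n$ free linear coordinates. Hence
\[
I_{n+1}=q^nI_1I_n+q^{2n}(q^n-1)I_{n-1},
\]
which is the recursion \eqref{eq:pole} for $q^{-n^2/2}I_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:transfer} with \eqref{eq:nil} for $K_\eta$. By Lemma~\ref{lem:faces}, a mixed band contributes $(1-t^b)^{2-1}$ and an unmixed band contributes $1-t^b$. Therefore
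\begin{equation}\label{eq:combined}
\Gn_\eta(K)=\iota\G(K_\eta)\prod_{b\in B_\eta}(1-t^b).
\end{equation}
Now take $K=K(\varphi)$, and apply Lemma~\ref{lem:dictionary} and Proposition~\ref{prop:sum}, noting that $q^{n^2/2}/[\GL_n]=(-q^{1/2})^n/(q)_n$.
\end{proof}

\section{Donaldson--Thomas invariants for saddle trails}\label{sect:inv}

Call a prong graph \emph{symmetric} if its Euler form is zero. By Corollary~\ref{cor:euler}, the hypothesis of Theorem~\ref{thm:inv} says exactly that $K_\vartheta(\varphi)$ is symmetric. In this section, we classify the symmetric prong graphs and evaluate their state sums.

\subsection{Classifying symmetric configurations}

A \emph{planar theta graph} consists of two zeros joined by three edges, with opposite cyclic orders at the two ends. A \emph{bigon} is obtained from it by deleting one edge.

\begin{lemma}\label{lem:classify}
The connected symmetric prong graphs with at least one edge are those of Table~\ref{table}. Their saddle trails and faces are listed in the second and third columns.
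\end{lemma}

\begin{proof}
Suppose that two distinct edges, neither of which is a loop, meet at a zero $v$. There is exactly one arrow between them at $v$. By symmetry, they must share their other endpoint, and occur there in the opposite order. Applying this to every pair of edges at either endpoint gives a bigon or a planar theta graph.

Otherwise, each vertex meets at most one edge which is not a loop. The graph is then a single loop, or an edge each of whose ends is a univalent zero, a pole, or a zero carrying a loop. These graphs are all symmetric. The trails can be read off directly, and the faces are found by iterating $h\mapsto\overline{\rho h}$.
\end{proof}

\subsection{Calculation of generating series}

Write formally $\xi=\alpha+\alpha^{-1}$, and put
\[
\E_{\mathrm I}(t)=\E(t),\qquad \E_{\mathrm{II}}(t)=\E(\alpha t)\E(\alpha^{-1}t),\qquad \E_{\mathrm{III}}(t)=\E(\alpha^2t)\E(t)^2\E(\alpha^{-2}t).
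\]
The coefficients of these series are polynomials in $\xi$, and so define motives. For a saddle trail $\tau$, let $\E_\tau$ be the series given by its type.

\begin{proposition}\label{prop:product}
If $K$ is symmetric, then $\G(K)=\prod_\tau\E_\tau(t^\tau)\prod_F(qt^F)_\infty$, where $\tau$ runs over the saddle trails and $F$ over the faces of $K$.
\end{proposition}

\begin{proof}
We may assume that $K$ is connected. Let $R_n(a,b)=\sum_k\qb nka^kb^{n-k}$ be the Rogers--Szeg\H{o} polynomials, which satisfy $R_{n+1}=(a+b)R_n+(q^n-1)abR_{n-1}$. We use the $q$-binomial theorem and the $q$-Mehler formula \cite[Sections~12.2 and~13.1]{ismail}:
\begin{gather}
\sum_n\prod_{i=0}^{n-1}(a-q^ib)\frac{T^n}{(q)_n}=\frac{(bT)_\infty}{(aT)_\infty},\label{eq:binomial}\\
\sum_nR_n(a,b)R_n(a',b')\frac{T^n}{(q)_n}=\frac{(aba'b'T^2)_\infty}{(aa'T)_\infty(ab'T)_\infty(ba'T)_\infty(bb'T)_\infty}.\label{eq:mehler}
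\end{gather}

\emph{An edge with its two ends, or a loop.} Give the edge $\gamma$ the label $n$. A univalent zero contributes $1=R_n(1,0)$, and a pole contributes $w(n)=R_n(\alpha,\alpha^{-1})$. For a zero carrying a loop with variable $x$, we use the identity
\begin{equation}\label{eq:gl}
\qb mr\frac{[\GL_r]}{[\GL_m]}=\frac{q^{-r(m-r)}}{[\GL_{m-r}]}
\end{equation}
to sum over the label $m=r+j$ of the loop:
\[
\sum_m\frac{q^{m^2/2}}{[\GL_m]}w(n,m,m)x^m=\sum_r\qb nrx^r\sum_j\frac{q^{j^2}}{[\GL_j]}x^j=R_n(1,x)\,(qx)_\infty.
\]
The case $n=0$ deals with a single loop. For the first three rows of Table~\ref{table}, apply \eqref{eq:mehler} with $T=-q^{1/2}t^\gamma$. The denominator gives the factors of the trails. The numerator is $1$ if some end is a univalent zero, and otherwise gives the face which runs twice along $\gamma$.

\emph{The bigon.} We have $w(i,j,0)=q^{ij/2}$. With edge variables $x$ and $y$, formula \eqref{eq:binomial} gives
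\begin{equation}\label{eq:bigon}
\sum_{i,j}\frac{q^{(i+j)^2/2}x^iy^j}{[\GL_i][\GL_j]}=\E(x)\sum_j(-q^{1/2}x)_j\frac{(-q^{1/2}y)^j}{(q)_j}=\E(x)\E(y)(qxy)_\infty.
\end{equation}

\emph{The planar theta graph.} Let the edges have labels $a,b,c$ and variables $x,y,z$. Expand one vertex weight as $w(b,c,a)$, with summation index $r$, and the other as $w(c,a,b)$, with index $s$. Put $a=i+s$ and $b=j+r$, and use \eqref{eq:gl} twice. The state sum becomes the product of \eqref{eq:bigon} with
\[
\sum_c\frac{(-q^{1/2}z)^c}{(q)_c}\sum_{r,s}\qb cr\qb csq^{(r-s)^2/2}x^sy^r.
\]
Writing $c=r+n$, the sum over $s$ is
\[
q^{r^2/2}(-q^{1/2-r}x)_c=(-q^{1/2}x)_n\prod_{i=0}^{r-1}(x+q^{i+1/2}).
\]
The sums over $n$ and $r$ now separate. By \eqref{eq:binomial}, they equal $\E(z)(qxz)_\infty$ and $\E(xyz)(qyz)_\infty$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Insert Proposition~\ref{prop:product} into \eqref{eq:combined}. A degenerate ring domain has one face, and so contributes $(1-t^b)(qt^b)_\infty=(t^b)_\infty$. A non-degenerate one contributes $(t^b)_\infty(qt^b)_\infty$. Hence
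\begin{equation}\label{eq:product}
\G_\vartheta(\varphi)=\prod_\tau\E_\tau(t^{\bm\tau})\prod_R\E(-q^{-1/2}t^{\bm\gamma_R})^{-1}\prod_{R\text{ non-degenerate}}\E(-q^{1/2}t^{\bm\gamma_R})^{-1}.
\end{equation}
Applying $\omega$ sets $\alpha=1$, and the result follows from \eqref{eq:omega}.
\end{proof}

\begin{remark}\label{rmk:example}
Take a planar theta graph with vertical edges $\gamma_1,\gamma_2,\gamma_3$ of equal length, and glue a half-infinite cylinder to each face. Up to scale, this gives the differential
\[
\varphi=\frac{x^2-x+1}{x^2(x-1)^2}\,dx^2
\]
on the sphere. Every connection which is not vertical runs into a double pole. So $\varphi$ is saddle-free, the $\bm\gamma_i$ form a basis of the lattice, and the finite-length connections have the classes $\bm\gamma_i$ and $\bm\gamma_i+\bm\gamma_j$ for $i\neq j$. The Euler form vanishes, and Theorem~\ref{thm:inv} gives $\Omega(\bm\gamma_1+\bm\gamma_2+\bm\gamma_3)=1$. Thus the formula of \cite[Theorem~1.1]{kw} becomes false if genericity is simply dropped.
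\end{remark}

\section{Purity}\label{sect:purity}

In this section, we prove Theorem~\ref{thm:purity}. Fix $K=K(\varphi)$ and a central charge. Let $\mathcal H_\vartheta$ be the compactly supported cohomology of the stack of nilpotent semistable modules of phase $\vartheta$, with coefficients in the normalised monodromic vanishing cycle complex. It is \emph{pure} if its part in degree $i$ has weight $i$. Motivic and Hodge-theoretic vanishing cycles are compatible \cite[Section~3]{glm}, so its twisted weight series is $\omega(\Gn_\eta(K))$. We use two theorems of Davison and Meinhardt \cite[Theorems~A and~B]{dm_coha}, in their Verdier dual form.
\begin{enumerate}[label=(C\arabic*)]
\item The ordered tensor product of the $\mathcal H_\vartheta$, taken with suitable pure twists, is independent of the central charge.\label{c1}
\item Suppose that dimension vectors of equal phase are proportional. There is a monodromic mixed Hodge module $\mathcal B$ on the coarse moduli space $\mathcal M$ of semistable representations of phase $\vartheta$ with the following properties, where $V=H_c(B\C^*)_{\mathrm{vir}}$. The total cohomology of the direct image with compact supports of the vanishing cycle complex is $\operatorname{Sym}(\mathcal B\otimes V)$, formed using direct sum on $\mathcal M$. Moreover, $\mathcal H_\vartheta\cong\operatorname{Sym}(H_c(\mathcal M^{\mathrm{nil}},\mathcal B)\otimes V)$.\label{c2}
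\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:purity}]
Each $\mathcal H_\vartheta$ is a direct summand of the tensor product in \ref{c1}. It therefore suffices to prove purity for one central charge, which we choose as in \ref{c2}. Then every $K_\eta$ is symmetric, and we must show that $H_c(\mathcal M^{\mathrm{nil}},\mathcal B)$ is pure.

The sheaf $\mathcal B$ is supported on direct sums of stable $J(K)$-modules. By Theorem~\ref{thm:cat}, the stable modules correspond to the edges of $K_\eta$ and to the pairs $(b,\lambda)\in B_\eta\times\C^*$. In particular, each trail or face of $K_\eta$ gives a point of $\mathcal M$. A trail and a face never give the same point, because a face has even valency at every vertex when its edges are counted with multiplicity.

Restrict to modules whose monodromies have eigenvalues in a given finite set, and grade them by the multiplicities of their stable factors. Unipotent $n\times n$ matrices have class $q^{n^2-n}$. Hence the proof of Proposition~\ref{prop:transfer}, together with \eqref{eq:nil} and Proposition~\ref{prop:product}, gives the generating series
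\[
\prod_\tau\E_\tau(t^\tau)\prod_F(t^F)_\infty\prod_{b,\lambda}(t_{b,\lambda})_\infty.
\]
By \ref{c2}, this determines the twisted weight polynomials of the stalks of $\mathcal B$. A trail contributes $1$, $2$, or $4$ at its point. A face or a pair $(b,\lambda)$ contributes $q^{-1/2}$, and there are no other contributions. Euler characteristics are obtained by putting $q^{1/2}=-1$.

A perverse sheaf has non-zero Euler characteristic at a general point of each component of its support. So $\mathcal B$ is supported on the points of the trails and on the closures of the curves $\{b\}\times\C^*$. Its composition factors are skyscrapers and, for each $b$, one intersection complex of rank one and weight zero. The normalisation $C_b$ of the closure of $\{b\}\times\C^*$ satisfies $\C^*\subseteq C_b\subseteq\mathbb P^1$. If $b$ is unmixed then $C_b\neq\mathbb P^1$, because the trace of the oriented cycle $b$ is a non-constant function on it. By Lemma~\ref{lem:faces}, the total number of points in the sets $C_b\setminus\C^*$ is thus at most the number of faces of $K_\eta$.

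At a point $x$, the Euler characteristic of $\mathcal B$ is $m_x-u_x$. Here $m_x$ is the total dimension of the skyscraper factors at $x$, and $u_x$ is the number of points of $\bigsqcup_bC_b$ over $x$ around which the local system has trivial monodromy. Each face therefore needs its own point of some $C_b\setminus\C^*$ with trivial monodromy, and this uses up all such points. It follows that $C_b=\mathbb P^1$ for mixed $b$ and $C_b=\mathbb A^1$ for unmixed $b$. It also follows that each local system extends over $C_b$, and that skyscrapers occur only at the trails, where they have weight zero.

The nilpotent locus of $C_b$ is all of $\mathbb P^1$ in the mixed case, and one point in the unmixed case. Each composition factor of $\mathcal B$ thus has pure compactly supported cohomology on $\mathcal M^{\mathrm{nil}}$, and hence so does $\mathcal B$.
\end{proof}

\section{Differentials of finite area}\label{sect:finite}

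In this section, we deduce Theorem~\ref{thm:finite} by perturbing the differential. All series are refined, with coefficients in $\mathbb Q(q^{1/2})$. Let $\varphi$ be a differential on $X$ as in the theorem, with set of critical points $D$. We write $\G_\vartheta(\varphi)$ for the series of its stability condition on Haiden's category, graded by $\Gamma=H_1(X,D;\Z\sqrt\varphi)$. We need the following from \cite[Theorem~1.3 and Section~5]{haiden} and \cite{ks}.
\begin{enumerate}[label=(H\arabic*)]
\item Call $\varphi$ \emph{generic} if finite-length connections of equal phase have $\mathbb Q$-proportional classes. Such differentials are dense. For them, $\Omega$ is given by the formula of Theorem~\ref{thm:inv}, with non-closed saddle connections in place of saddle trails.\label{h1}
\item The Euler form is the intersection form of the lifts to the spectral cover. Two prongs at a zero give one intersection point, with sign determined by their cyclic order. So the class map from the edge lattice of $K_\vartheta(\varphi)$ to $\Gamma$ preserves Euler forms.\label{h2}
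\item The wall-crossing formula holds. That is, given $\bm\gamma$ of phase $\vartheta$, for all small $\varepsilon>0$ and all $\varphi'$ sufficiently close to $\varphi$, the coefficient of $t^{\bm\gamma}$ is the same in $\G_\vartheta(\varphi)$ as in the ordered product $\prod_{|\vartheta'-\vartheta|<\varepsilon}\G_{\vartheta'}(\varphi')$.\label{h3}
\end{enumerate}

For a prong graph $K$, we put
\[
\mathrm S(K)=\G(K)\prod_F(1-t^F)^{1/2}=\Gn(K)\prod_F(1-t^F)^{-1/2},
\]
where $F$ runs over the faces. We suppress the maps of lattices from the notation. A face of $K_\vartheta(\varphi)$ is a cycle of saddle connections with all angles on one side equal to $\pi$, which is the same thing as a boundary of a ring domain. Since the area is finite, every ring domain has two boundaries. The right-hand side of \eqref{eq:main} is therefore $\mathrm S(K_\vartheta(\varphi))$.

\begin{lemma}\label{lem:swcf}
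In the setting of \eqref{eq:wcf}, we have $\mathrm S(K)=\prod_\vartheta\mathrm S(K_{\eta(\vartheta)})$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:transfer} and Lemma~\ref{lem:faces}, $\mathrm S(K_\eta)=\Gn_\eta(K)\prod_F(1-t^F)^{-1/2}$, where $F$ runs over the faces of $K$ with $\eta(F)=0$. These factors are central, and each face occurs for exactly one phase. Now apply \eqref{eq:wcf}.
\end{proof}

\begin{lemma}\label{lem:generic}
If $\varphi$ is generic, then $\G_\vartheta(\varphi)=\mathrm S(K_\vartheta(\varphi))$.
\end{lemma}

\begin{proof}
The graph $K_\vartheta(\varphi)$ is symmetric by \ref{h2}. By \ref{h1} and Proposition~\ref{prop:product}, it suffices to show that each trail is a single edge. If this fails, then by Table~\ref{table} there is a subgraph $Y$ which is either an edge $\gamma$ with a loop $\lambda$ at one end, or a planar theta graph.

Use the exact sequence in Borel--Moore homology for the closed subset $Y\setminus D$ of $X\setminus D$, with coefficients $\mathbb Q\sqrt\varphi$. It shows that the relations between the edges of $Y$ are spanned by the boundaries of those components of $X\setminus(Y\cup D)$ on which $\sqrt\varphi$ is single-valued. Each such boundary is a signed sum of boundary circles of a neighbourhood of $Y$. All angles along these circles are $\pi$ or $3\pi$. So their classes are $\bm\lambda$ and $\bm\lambda+2\bm\gamma$ in the first case, and the three sums $\bm\gamma_i+\bm\gamma_j$ in the second. A relation must have period zero. In the first case, this leaves no relation. In the second case, a component giving a relation uses at least two of the three circles, so there is at most one relation. Either way the edges span a space of dimension at least two, which contradicts genericity.
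\end{proof}

After a rotation, we may assume that $\vartheta=1/2$. Let $K=K_{1/2}(\varphi)$. For $\varphi'$ near $\varphi$, the edges of $K$ persist as saddle connections, with vectors $z'_e$. Let $\eta(\vartheta')$ be the weight given by \eqref{eq:eta} for these vectors. By the length of a class we mean the modulus of its $\varphi'$-period.

\begin{lemma}\label{lem:perturb}
Let $L>0$. For all $(\varphi',\vartheta')$ sufficiently close to $(\varphi,1/2)$, the prong graphs $K_{\vartheta'}(\varphi')$ and $K_{\eta(\vartheta')}$ have the same edges of length less than $L$, with the same classes.
\end{lemma}

\begin{proof}
Consider the edges of $K$, together with the initial arcs of length $2L$ of the vertical connections which leave unoccupied prongs. For small $r>0$, the horizontal arcs of length $2r$ centred on these sweep out immersed closed rectangles. The only critical points of the rectangles are the ends of the edges and the starting points of the initial arcs. This is an open condition. So the rectangles persist in $\varphi'$, where the one around $e$ becomes a parallelogram with axis $z'_e$. Their horizontal sides at the critical points are glued in the same way as the strips and half-planes in Lemma~\ref{lem:dictionary}.

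Follow a connection of phase $\vartheta'$ from a prong for length $L$. It can cross only a bounded number of parallelograms, and its heights are sums of the numbers $\eta(\vartheta')_e$. These numbers tend to zero as $(\varphi',\vartheta')\to(\varphi,1/2)$. Hence the connection never leaves through a non-horizontal side, and it follows the corresponding line of $K$ as in Lemma~\ref{lem:dictionary}. If it enters the rectangle of an unoccupied prong, it meets no critical point for a further length $L$. It is thus a saddle connection of length less than $L$ exactly when the line is a saddle line of the same length. The classes agree by the homotopy used in Lemma~\ref{lem:dictionary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Fix a class $\bm\gamma$ of phase $1/2$, and let $L$ exceed twice the modulus of its $\varphi$-period. Choose a small $\varepsilon>0$, and then a generic $\varphi'$ so close to $\varphi$ that \ref{h3} and Lemma~\ref{lem:perturb} apply and all $z'_e$ have phase within $\varepsilon$ of $1/2$. By \ref{h3} and Lemma~\ref{lem:generic}, the coefficient of $t^{\bm\gamma}$ in $\G_{1/2}(\varphi)$ is its coefficient in
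\[
\prod_{|\vartheta'-1/2|<\varepsilon}\mathrm S(K_{\vartheta'}(\varphi')).
\]
Since the sector is narrow, this coefficient involves only edges of length less than $L$. Setting the variable of an edge to zero in $\mathrm S$ has the same effect as deleting that edge. By Lemma~\ref{lem:perturb}, we may therefore replace each $K_{\vartheta'}(\varphi')$ by $K_{\eta(\vartheta')}$. By \ref{h2} and Lemma~\ref{lem:swcf}, the product then becomes $\mathrm S(K)$. This proves \eqref{eq:main}. If the Euler form vanishes in this phase, then $K$ is symmetric by \ref{h2}, and Proposition~\ref{prop:product} gives the formula of Theorem~\ref{thm:inv}.
\end{proof}

\end{document}
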